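\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KV}{K_0(\mathcal{V}/\bfk)}
\newcommand{\SB}{\mathrm{SB}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Der}{Der}

\title[The annihilator of a Calabi--Yau pair]{The annihilator of a Calabi--Yau pair in the Grothendieck ring: via dual families of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $([X]-[Y])\cdot[\bA^1]=0$ in the Grothendieck ring of varieties for the Pfaffian--Grassmannian pair $(X,Y)$ of Calabi--Yau 3-folds, which lowers Martin's exponent from six to one. Moreover, $[\bA^1]$ generates the annihilator of $[X]-[Y]$. The same holds for four other families of pairs of Calabi--Yau 3-folds of Picard number one.
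\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\bfk$ of characteristic $0$. We write $\KV$ for the Grothendieck ring of varieties over $\bfk$. It has a generator $[X]$ for each isomorphism class of varieties, and its operations are governed by
\begin{equation}
 [X]=[Z]+[X\setminus Z],\qquad [X]\cdot[Y]=[X\times Y],
\end{equation}
where $Z$ is closed in $X$. Put $\bL=[\bA^1]$. By \cite{LL,Bit}, sending a smooth projective variety to its stable birational class gives an isomorphism
\begin{equation}\label{eq:LL}
 \KV/\langle\bL\rangle\simeq\bZ[\SB],
\end{equation}
where $\SB$ is the monoid of such classes.

Borisov \cite{Bor} discovered that $\bL$ is a zero divisor by comparing the two Calabi--Yau 3-folds $X$ and $Y$ of a Pfaffian--Grassmannian pair \cite{Rod,BC}. Martin \cite{Mar} sharpened his relation to
\begin{equation}\label{eq:martin}
 ([X]-[Y])\cdot\bL^6=0.
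\end{equation}
Ito, Miura, Okawa and Ueda \cite{IMOU} reached the exponent one for a degeneration of these pairs, which lives in the Grassmannians of type $G_2$. Varieties whose difference is killed by a power of $\bL$ are now called L-equivalent \cite{KS}. Further examples with exponent one have been found among K3 surfaces \cite{KS,HL} and among Calabi--Yau manifolds of dimension at least four \cite{RZ}. For the original pair, \eqref{eq:martin} is the best relation that we know of in the literature.

We determine the whole annihilator of $[X]-[Y]$, for this pair and for its relatives.

\begin{theorem}\label{th:main}
Let $(X,Y)$ be a generic member of one of the following families of pairs of Calabi--Yau 3-folds:
\begin{enumerate}
\item[(a)] the Pfaffian--Grassmannian pairs \eqref{eq:PG};
\item[(b)] the intersections of two Grassmannians in $\bP^9$ and their duals \eqref{eq:GPK};
\item[(c)] the pairs \eqref{eq:Miura} of degrees $33$ and $21$;
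\item[(d)] the pairs \eqref{eq:roof} in $\Gr(2,5)$ and $\Gr(3,5)$;
\item[(e)] the pairs of type $G_2$ in \cite{IMOU}.
\end{enumerate}
Then $[X]\ne[Y]$ and
\begin{equation}\label{eq:main}
 ([X]-[Y])\cdot\bL=0.
\end{equation}
Conversely, every $\beta\in\KV$ with $([X]-[Y])\cdot\beta=0$ is a multiple of $\bL$.
\end{theorem}

The exponents known before were $6$ in (a), $4$ in (b) \cite{BCP}, and $2$ in (d) \cite{KR}. In (e), the equality \eqref{eq:main} is the theorem of \cite{IMOU}, and only the converse is new. The pairs in (c) go back to Miura \cite{Miu}, Galkin, and Gerhardus and Jockers \cite{GJ}. They were recently studied in \cite{KRS}, where they are proved to be derived equivalent. We claim no priority for their L-equivalence, and our proof of \eqref{eq:main} does not use \cite{KRS}.

As far as we know, this list covers all the known families of non-birational, derived equivalent pairs of simply connected Calabi--Yau 3-folds of Picard number one. Simple connectedness matters here. The pair of Hosono and Takagi \cite{HT} is not L-equivalent at all, since only one of its members has torsion in $H^2$, and integral cohomology groups are invariants of L-equivalence \cite{Eke}.

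The relation in (a) is one case of Theorem~\ref{th:linear}, which applies to every linear section of every Grassmannian $\Gr(2,n)$, without any smoothness or transversality assumption. For $n$ odd and $n$ linear equations, it replaces the exponent $n-1$ given by Borisov's construction with $1$.

Galkin and Shinder \cite[Remark 7.2]{GS} observed that their approach to the irrationality of cubic $d$-folds needs only a weak form of cancellation: a combination of varieties of dimension at most $2(d-2)$ which is killed by $\bL^2$ should lie in $\langle\bL\rangle$. This is disproved for $d\ge4$ in \cite{IMOU}, where it is left open whether the Pfaffian--Grassmannian pairs also violate it. They do, by the first assertion below.

\begin{corollary}
Let $\alpha=[X]-[Y]$ for a pair as in Theorem~\ref{th:main}. Then $\alpha\cdot\bL^2=0$ and $\alpha\notin\langle\bL\rangle$. Two smooth connected projective varieties $Z$ and $Z'$ are stably birational if and only if $\alpha\cdot[Z]=\alpha\cdot[Z']$.
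\end{corollary}

\begin{proof}
The first equality follows from \eqref{eq:main}. The proof of Theorem~\ref{th:main} shows that multiplication by $\alpha$ is injective on $\bZ[\SB]$, so $\alpha\notin\langle\bL\rangle$. Finally, $\alpha$ kills $[Z]-[Z']$ exactly when $[Z]-[Z']\in\langle\bL\rangle$, and we apply \eqref{eq:LL}.
\end{proof}

The earlier relations come from the two projections of an incidence divisor. We combine them with a second relation, obtained by comparing a family of linear maps with its transpose. The second relation involves only the first power of $\bL$, at the cost of a factor such as $1+\bL$. This factor acts invertibly on any class killed by a power of $\bL$, so it can be removed.

We have not been able to decide whether every class killed by a power of $\bL$ is killed by $\bL$. For instance, for the analogues of (d) in $\Gr(r,2r+1)$ and $\Gr(r+1,2r+1)$, we only lower the exponent $r$ of \cite{Ram} to $r-1$; see Proposition~\ref{pr:roof}.

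\section{The Pfaffian--Grassmannian pairs}

All loci carry the reduced structure, and $\bP(E)$ is the space of lines in $E$. Set $p_0=0$ and $p_i=[\bP^{i-1}]=1+\bL+\dots+\bL^{i-1}$, so that
\begin{equation}\label{eq:p}
 p_{i+j}=p_i+\bL^ip_j.
\end{equation}
A Zariski locally trivial fibration with base $S$ and fiber $F$ has class $[S]\cdot[F]$. We apply this mostly to projective and Grassmann bundles associated with kernels of maps of vector bundles. Such a kernel is a vector bundle over each locus where the map has constant rank. Recall also that the subring $\bZ[\bL]\subset\KV$ is a polynomial ring, as one sees from the virtual Poincar\'e polynomial.

\begin{lemma}\label{lm:unit}
Let $\gamma\in\KV$ and $u\in1+\langle\bL\rangle$. If $u\gamma=0$ and $\bL^N\gamma=0$ for some $N\ge0$, then $\gamma=0$.
\end{lemma}

\begin{proof}
Write $u=1-\bL c$. Then $\gamma=\bL c\gamma=\dots=(\bL c)^N\gamma=0$.
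\end{proof}

\begin{lemma}\label{lm:transpose}
Let $\varphi\colon E\to F$ be a map of vector bundles on a variety $S$. Let $K\subset\bP(E)$ and $K'\subset\bP(F^*)$ be the loci of lines killed by $\varphi$ and by its transpose, respectively. If $a,b\ge0$ and $a-b=\rk E-\rk F$, then
\begin{equation}
 p_b[S]+\bL^b[K]=p_a[S]+\bL^a[K'].
\end{equation}
\end{lemma}

\begin{proof}
After stratifying $S$, we may assume that the two kernels are vector bundles, of ranks $i$ and $j$. Then $[K]=p_i[S]$ and $[K']=p_j[S]$. By \eqref{eq:p}, the two sides are $p_{b+i}[S]$ and $p_{a+j}[S]$. They agree because $i-j=a-b$.
\end{proof}

Let $V$ be a vector space of dimension $n\ge2$. For an alternating form on $V$ whose kernel has dimension $\kappa$, let $I_\kappa\subset\Gr(2,V)$ be the variety of isotropic planes. Over a variety, an alternating form of constant rank can be put in normal form Zariski locally. Hence the isotropic planes of such a family form a Zariski locally trivial fibration with fiber $I_\kappa$.

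\begin{lemma}\label{lm:isotropic}
One has $[I_\kappa]\in\bZ[\bL]$, and $[I_{\kappa+2}]-[I_\kappa]=\bL^{n-2+\kappa}$ if $\kappa+2\le n$.
\end{lemma}

\begin{proof}
Let $R$ be the kernel of the form, and choose a complement of $R$. The isotropic planes meeting $R$ in dimension $2$, $1$ and $0$ form, respectively, the Grassmannian $\Gr(2,R)$, a vector bundle over $\bP(R)\times\bP(V/R)$, and a vector bundle over the Grassmannian of isotropic planes in the symplectic space $V/R$. The Bruhat decomposition gives $[I_\kappa]\in\bZ[\bL]$.

Now count the pairs of an isotropic plane and a line in it. The isotropic planes through a given line form a $\bP^{n-2}$ if the line lies in $R$, and a $\bP^{n-3}$ otherwise. Thus
\[
 (1+\bL)[I_\kappa]=p_np_{n-2}+\bL^{n-2}p_\kappa.
\]
Since $p_{\kappa+2}-p_\kappa=\bL^\kappa(1+\bL)$, the assertion follows by cancelling $1+\bL$ in the domain $\bZ[\bL]$.
\end{proof}

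Let $W\subset\wedge^2V^*$ be any subspace of dimension $m\ge1$, and let $\epsilon\in\{0,1\}$ be the residue of $n$ modulo $2$. Define
\begin{equation}
\begin{split}
 X_W&=\{U\in\Gr(2,V)\mid \omega|_U=0\text{ for all }\omega\in W\},\\
 Y_{W,j}&=\{[\omega]\in\bP(W)\mid\dim\ker\omega\ge\epsilon+2j\},\\
 y_W&=\sum_{j\ge1}\bL^{2j-2}[Y_{W,j}].
\end{split}
\end{equation}
Thus $Y_{W,1}$ is the Pfaffian variety of $W$, and $y_W$ is its class whenever $Y_{W,2}$ is empty.

\begin{theorem}\label{th:linear}
Put $a=\max(m-n+1,0)$ and $b=\max(n-1-m,0)$. Then
\begin{equation}\label{eq:linear}
 \bL^a[X_W]-\bL^{b+\epsilon}y_W=\frac{p_n(p_b-p_a)+\epsilon\,\bL^bp_m}{1+\bL},
\end{equation}
where the division on the right is exact in $\bZ[\bL]$.
\end{theorem}

\begin{proof}
Denote the left hand side by $\delta$ and the numerator on the right by $f$.

Let $Q$ be the universal quotient bundle on $\bP(V)$. We apply Lemma~\ref{lm:transpose} to
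\[
 \varphi\colon W\otimes\cO(-1)\to Q^*,\qquad \omega\otimes v\mapsto\omega(v,-).
\]
The ranks are $m$ and $n-1$, whose difference is $a-b$. The variety $K$ consists of the pairs $([v],[\omega])$ with $v\in\ker\omega$. Projecting it to $\bP(W)$, we find
\[
 [K]=p_\epsilon p_m+\sum_{j\ge1}(p_{\epsilon+2j}-p_{\epsilon+2j-2})[Y_{W,j}]
 =\epsilon p_m+(1+\bL)\bL^\epsilon y_W.
\]
The variety $K'$ consists of the pairs of $[v]\in\bP(V)$ and $[u]\in\bP(V/\bfk v)$ such that $\omega(v,u)=0$ for all $\omega\in W$. It is the projectivization of the tautological bundle over $X_W$, so $[K']=(1+\bL)[X_W]$. Lemma~\ref{lm:transpose} therefore reads
\begin{equation}\label{eq:first}
 (1+\bL)\,\delta=f.
\end{equation}

Next we follow \cite{Bor,Mar} (see also \cite{BL}) and consider
\[
 H=\{(U,[\omega])\in\Gr(2,V)\times\bP(W)\mid\omega|_U=0\}.
\]
The fiber over $U$ is $\bP^{m-1}$ if $U\in X_W$, and $\bP^{m-2}$ otherwise. The fiber over $[\omega]$ is $I_\kappa$ with $\kappa=\dim\ker\omega$. By Lemma~\ref{lm:isotropic},
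\[
 p_{m-1}[\Gr(2,V)]+\bL^{m-1}[X_W]=[H]=p_m[I_\epsilon]+\bL^{n-2+\epsilon}y_W.
\]
With $N=m-1-a=n-2-b\ge0$, this says that
\begin{equation}\label{eq:second}
 \bL^N\delta=g\quad\text{for some }g\in\bZ[\bL].
\end{equation}

By \eqref{eq:first} and \eqref{eq:second}, the equality $\bL^Nf=(1+\bL)g$ holds in the polynomial ring $\bZ[\bL]$. Hence $f=(1+\bL)t$ and $g=\bL^Nt$ for some $t\in\bZ[\bL]$. The class $\delta-t$ is killed by both $1+\bL$ and $\bL^N$, so it vanishes by Lemma~\ref{lm:unit}.
\end{proof}

\begin{corollary}\label{cr:PG}
If $m=n$ is odd, then $([X_W]-y_W)\cdot\bL=0$.
\end{corollary}

\begin{proof}
Here $a=\epsilon=1$ and $b=0$, so the numerator in \eqref{eq:linear} is zero.
\end{proof}

The Pfaffian--Grassmannian pairs are
\begin{equation}\label{eq:PG}
 (X,Y)=(X_W,Y_{W,1}),\qquad m=n=7,
\end{equation}
where $W$ contains no form of rank $2$. This holds for generic $W$, as the forms with kernel of dimension at least $5$ have codimension $10$. For these pairs $y_W=[Y]$. For the same reason, $y_W=[Y_{W,1}]$ for generic $W$ when $m=n=9$, which gives a pair of Calabi--Yau 5-folds satisfying \eqref{eq:main}.

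For generic $W$ with $m=n=7$, the variety $K$ in the proof is the graph of the known Cremona transformation of $\bP^6$ given by seven cubic Pfaffians (see e.g.\ \cite{Sta}). The case $m=n=5$ concerns curves of genus one, for which we refer to \cite{SZ,LS}.

\section{The other examples}

Let $\Lambda$ be a vector space, and let $A,B\subset\Lambda\otimes\cO_S$ be subbundles with $a=\rk A+\rk B-\dim\Lambda\ge0$. At a point $s\in S$, the map $A\to(\Lambda\otimes\cO_S)/B$ has kernel $A_s\cap B_s$, and its transpose has kernel $A_s^\perp\cap B_s^\perp$. So Lemma~\ref{lm:transpose} gives
\begin{equation}\label{eq:subspaces}
 [K]=p_a[S]+\bL^a[K'],
\end{equation}
where $K\subset S\times\bP(\Lambda)$ and $K'\subset S\times\bP(\Lambda^*)$ have fibers $\bP(A_s\cap B_s)$ and $\bP(A_s^\perp\cap B_s^\perp)$ over $s$.

We begin with the pairs of \cite{OR,BCP}. Let $V_1$ and $V_2$ be $5$-dimensional, and fix isomorphisms $\wedge^2V_1\simeq\Lambda\simeq\wedge^2V_2$. They give embeddings of $G_i=\Gr(2,V_i)$ in $\bP(\Lambda)$ and of $G_i^\vee=\Gr(2,V_i^*)$ in $\bP(\Lambda^*)$. Set
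\begin{equation}\label{eq:GPK}
 X=G_1\cap G_2,\qquad Y=G_1^\vee\cap G_2^\vee.
\end{equation}

\begin{proposition}\label{pr:GPK}
Every pair \eqref{eq:GPK} satisfies $([X]-[Y])\cdot\bL=0$.
\end{proposition}

\begin{proof}
Write $G=\Gr(2,5)$. We first recall the relation of \cite{BCP}. Let $H\subset G_1\times G_2^\vee$ be the zero locus of the pairing between $\Lambda$ and $\Lambda^*$. A point of $G_2^\vee$, regarded as a form on $V_1$, has kernel of dimension $3$ if it lies in $Y$, and of dimension $1$ otherwise. Lemma~\ref{lm:isotropic} gives $[H]=[G][I_1]+\bL^4[Y]$. The other projection gives $[H]=[G][I_1]+\bL^4[X]$. Hence $\bL^4([X]-[Y])=0$.

Now take $S=\bP(V_1)\times\bP(V_2^*)$. For $s=([v],[\xi])$, put
\[
 A_s=v\wedge V_1,\qquad B_s=\wedge^2\ker\xi.
\]
These spaces have dimensions $4$ and $6$, so $[K]=[K']$ by \eqref{eq:subspaces}.

Fix $[z]\in\bP(\Lambda)$. The points $[v]$ with $z\in v\wedge V_1$ form a $\bP^1$ if $[z]\in G_1$, and there are none otherwise. The points $[\xi]$ with $z\in\wedge^2\ker\xi$, that is, with $\iota_\xi z=0$, form a $\bP^2$ if $[z]\in G_2$, and a $\bP^0$ otherwise. Therefore
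\[
 [K]=(1+\bL)\bigl([G]+(\bL+\bL^2)[X]\bigr).
\]
Since $A_s^\perp=\wedge^2v^\perp$ and $B_s^\perp=\xi\wedge V_2^*$, the same count in $\bP(\Lambda^*)$ gives
\[
 [K']=(1+\bL)\bigl([G]+(\bL+\bL^2)[Y]\bigr).
\]
Thus $(1+\bL)^2$ kills $\bL([X]-[Y])$, and Lemma~\ref{lm:unit} applies.
\end{proof}

For the next family, let $\dim V=6$ and
\[
 \Lambda=\wedge^2V\oplus V^*,\qquad\Lambda^*=\wedge^2V^*\oplus V.
\]
Let $M\subset\Lambda$ be a subspace of dimension $12$. Following \cite[Section 2]{GJ}, where the construction is credited to Galkin, set
\begin{equation}\label{eq:Miura}
\begin{split}
 X&=\{[x,\phi]\in\bP(M)\mid\rk x\le2,\ \iota_\phi x=0\},\\
 Y&=\{[\omega,w]\in\bP(M^\perp)\mid\rk\omega\le4,\ \iota_w\omega=0\}.
\end{split}
\end{equation}
We assume that $M\cap V^*=0$. Then $W=M^\perp\cap\wedge^2V^*$ has dimension $3$, and $M$ projects isomorphically onto $W^\perp\subset\wedge^2V$. We also assume that $W$ contains no form of rank $2$. Both assumptions hold for generic $M$.

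\begin{proposition}\label{pr:Miura}
Under these assumptions, $([X]-[Y])\cdot\bL=0$.
\end{proposition}

\begin{proof}
Let $C=Y_{W,1}$, which is also the locus $w=0$ in $Y$. Theorem~\ref{th:linear} for $(n,m)=(6,3)$ gives
\begin{equation}\label{eq:fivefold}
 [X_W]=p_6+\bL^2[C].
\end{equation}
Take $S=\bP(V)$ and $B=M\otimes\cO_S$, and put
\[
 A_{[v]}=(v\wedge V)\oplus v^\perp,\quad\text{so that}\quad
 A_{[v]}^\perp=\{\omega\mid\iota_v\omega=0\}\oplus\bfk v.
\]
Here $a=10+12-21=1$, and \eqref{eq:subspaces} becomes $[K]=p_6+\bL[K']$.

At a point $[x,\phi]\in\bP(M)$ we have $x\ne0$. The fiber of $K$ over this point is empty unless $x$ has rank $2$, and the locus in $\bP(M)$ where this happens is isomorphic to $X_W$. If $x$ corresponds to a plane $U$, the fiber is $\bP(U\cap\ker\phi)$. This is a line if $[x,\phi]\in X$, and a point otherwise. Hence $[K]=[X_W]+\bL[X]$.

Over the locus $w\ne0$ in $\bP(M^\perp)$, the conditions defining $K'$ are $[v]=[w]$ and $\iota_w\omega=0$. The second one forces $\rk\omega\le4$, so this part of $K'$ is isomorphic to $Y\setminus C$. The part over $w=0$ is the $\bP^1$-bundle over $C$ with fibers $\bP(\ker\omega)$. Hence $[K']=[Y]+\bL[C]$.

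Altogether,
\[
 [X_W]+\bL[X]=p_6+\bL[Y]+\bL^2[C],
\]
and we conclude by subtracting \eqref{eq:fivefold}.
\end{proof}

Finally, let $r\ge2$ and $\dim V=2r+1$, and let $\sigma$ be a bilinear form on $\wedge^rV\times\wedge^{r+1}V$. For subspaces $U$ and $U'$ of dimensions $r$ and $r+1$, write $\sigma(U,U')=0$ if $\sigma$ vanishes on $\det U\times\det U'$. Set
\begin{equation}\label{eq:roof}
\begin{split}
 X&=\{U\in\Gr(r,V)\mid\sigma(U,U')=0\text{ for all }U'\supset U\},\\
 Y&=\{U'\in\Gr(r+1,V)\mid\sigma(U,U')=0\text{ for all }U\subset U'\}.
\end{split}
\end{equation}
These are the zero loci of the two pushforwards of a section of $\cO(1,1)$ on the variety of flags $U\subset U'$. For generic $\sigma$, they are Calabi--Yau manifolds of dimension $r^2-1$ \cite{KR,Ram}. Family (d) is the case $r=2$.

\begin{proposition}\label{pr:roof}
Every pair \eqref{eq:roof} satisfies $([X]-[Y])\cdot\bL^{r-1}=0$.
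\end{proposition}

\begin{proof}
Write $G=\Gr(r,V)\simeq\Gr(r+1,V)$. For each $U$, the form $\sigma$ induces a linear form $\sigma_U$ on $V/U$, defined up to a scalar, which is zero exactly when $U\in X$. Passing from $V$ to $V^*$ exchanges the roles of $X$ and $Y$. As in \cite{KR,Ram}, the locus of flags $U\subset U'$ with $\sigma(U,U')=0$ has class
\[
 p_r[G]+\bL^r[X]=p_r[G]+\bL^r[Y].
\]
Hence $\bL^r([X]-[Y])=0$.

Let $S$ be the variety of flags $P\subset P'\subset V$ of dimensions $r-1$ and $r+2$. Define varieties over $S$ by
\begin{align*}
 K&=\{P\subset U\subset P'\mid\sigma(U,U')=0\text{ for all }U'\text{ with }U\subset U'\subset P'\},\\
 K'&=\{P\subset U'\subset P'\mid\sigma(U,U')=0\text{ for all }U\text{ with }P\subset U\subset U'\}.
\end{align*}
We claim that $[K]=[K']$. It suffices to prove this over each piece $S^\circ$ of a stratification of $S$ on which $P$ and the rank $3$ bundle $E=P'/P$ are trivial. A subspace $U$ between $P$ and $P'$ is given by a point $[e]\in\bP(E)$, and a subspace $U'$ by a point $[\xi]\in\bP(E^*)$. One has $U\subset U'$ if and only if $\xi(e)=0$. The Pl\"ucker vectors of $U$ and $U'$ are linear in $e$ and $\xi$, respectively. So the value of $\sigma$ on them is $\xi(Te)$ for an endomorphism $T$ of $E$ over $S^\circ$.

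It follows that $K$ and $K'$ are the varieties of eigenlines of $T$ and of its transpose. The eigenvalue is a regular function on each of them. They are therefore isomorphic to the two loci in Lemma~\ref{lm:transpose} for the map $T-\lambda$ over $S^\circ\times\bA^1$, where $\lambda$ is the coordinate on $\bA^1$. That lemma, with $a=b=0$, proves the claim.

A point of $K$ over $U$ consists of a hyperplane $P\subset U$ and a plane $P'/U\subset\ker\sigma_U$. Since $[\Gr(2,r+1)]-[\Gr(2,r)]=\bL^{r-1}p_r$, we obtain
\[
 [K]=p_r\bigl([\Gr(2,r)][G]+\bL^{r-1}p_r[X]\bigr).
\]
The same formula holds for $K'$ and $Y$. Thus $p_r^2$ kills $\bL^{r-1}([X]-[Y])$, and Lemma~\ref{lm:unit} applies.
\end{proof}

\section{The annihilator}

In this section, a Calabi--Yau $d$-fold is a smooth connected projective variety of dimension $d\ge2$ with trivial canonical bundle and with $H^0(\Omega^i)=0$ for $0<i<d$. We write $\sim$ for birational equivalence. The next lemma is a birational statement in the spirit of Fujita's cancellation theorem \cite{Fuj}.

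\begin{lemma}\label{lm:cancel}
Let $X_1,X_2$ be Calabi--Yau $d$-folds, and let $Z_1,Z_2$ be smooth connected projective varieties with $X_1\times Z_1\sim X_2\times Z_2$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $X_1\sim X_2$ and $Z_1\sim Z_2$;
\item[(ii)] $Z_1\sim X_2\times F$ and $Z_2\sim X_1\times F$ for a smooth connected projective variety $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the function fields of the two products with one field $\mathcal{K}$. The subfields $\bfk(X_i)$ and $\bfk(Z_i)$ are algebraically closed in $\mathcal{K}$. As the characteristic is $0$, each of them is the field of constants of the derivations of $\mathcal{K}$ that vanish on it. Put
\[
 T_i=\Der(\mathcal{K}/\bfk(Z_i)),\qquad T_i'=\Der(\mathcal{K}/\bfk(X_i)),
\]
so that $\Der(\mathcal{K}/\bfk)=T_i\oplus T_i'$. Let $\omega_i\in\Omega^d_{\mathcal{K}/\bfk}$ be the pullback of a nonzero regular $d$-form on $X_i$. Its kernel $\{D\mid\iota_D\omega_i=0\}$ is $T_i'$.

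Regular forms are birational invariants of smooth projective varieties. By the K\"unneth formula and the vanishing of the intermediate forms on $X_2$, we can write
\[
 \omega_1=c\,\omega_2+\eta,\qquad c\in\bfk,\quad\eta\in H^0(Z_2,\Omega^d).
\]
For $D\in T_2$ and $D'\in T_2'$, we have $\iota_{D+D'}\omega_1=c\,\iota_D\omega_2+\iota_{D'}\eta$. The two terms lie in different K\"unneth summands of $\Omega^{d-1}_{\mathcal{K}/\bfk}$, because $d\ge2$. If $c\ne0$, it follows that $T_1'\subset T_2'$. These spaces have the same dimension, so they are equal and $\bfk(X_1)=\bfk(X_2)$. If $c=0$, then $T_2\subset T_1'$, and hence $\bfk(X_1)\subset\bfk(Z_2)$.

If $\bfk(X_1)=\bfk(X_2)$, the birational map between the products lies over a birational map between $X_1$ and $X_2$. Restricting it to the fiber over a general closed point gives (i).

Otherwise $\bfk(X_1)\subset\bfk(Z_2)$, and $\bfk(X_2)\subset\bfk(Z_1)$ by symmetry. These inclusions are induced by dominant morphisms $g_2\colon Z_2^\circ\to X_1$ and $g_1\colon Z_1^\circ\to X_2$ on dense open subsets $Z_i^\circ\subset Z_i$. Choose a common dense open subset $U$ of $X_1\times Z_1^\circ$ and $X_2\times Z_2^\circ$, and let $q_i\colon U\to X_i$ be the projections. Then $q_1$ is the restriction of $X_2\times Z_2^\circ\to Z_2^\circ\to X_1$, and similarly for $q_2$. For a general closed point $u\in U$, put
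\[
 x_i=q_i(u),\qquad F_2=g_2^{-1}(x_1),\qquad F_1=g_1^{-1}(x_2).
\]
The fiber $q_1^{-1}(x_1)$ is a nonempty open subset of $Z_1$. It is also open in $X_2\times F_2$, and it is dense there because $x_1$ is general. So $F_2$ is irreducible and $Z_1\sim X_2\times F_2$. Likewise $F_1$ is irreducible and $Z_2\sim X_1\times F_1$. The nonempty set $q_1^{-1}(x_1)\cap q_2^{-1}(x_2)$ is open in both $F_1$ and $F_2$. A smooth projective model $F$ of it satisfies (ii).
\end{proof}

\begin{proposition}\label{pr:regular}
Let $X$ and $Y$ be non-birational Calabi--Yau $d$-folds, with classes $x,y\in\SB$. Then multiplication by $x-y$ is injective on $\bZ[\SB]$.
\end{proposition}

\begin{proof}
Projective spaces can be absorbed into the factors $Z_i$ of Lemma~\ref{lm:cancel}. So the lemma gives, for $z,z'\in\SB$,
\begin{equation}\label{eq:monoid}
 xz=xz'\ \Longrightarrow\ z=z',\qquad\qquad
 yz\in x\,\SB\ \Longrightarrow\ z\in x\,\SB.
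\end{equation}
Let $\nu(z)$ be the largest $m\ge0$ with $z\in x^m\,\SB$. It exists because any such $m$ is bounded by the stable birational invariant $\dim H^0(\Omega^d)$ of $z$. Writing $z=x^{\nu(z)}z'$ with $z'\notin x\,\SB$, we deduce from \eqref{eq:monoid} that
\[
 \nu(xz)=\nu(z)+1,\qquad\nu(yz)=\nu(z).
\]
Grade the free abelian group $\bZ[\SB]$ by $\nu$. Let $\beta\ne0$, and let $\beta_m$ be its nonzero component of highest degree $m$. The component of $(x-y)\beta$ of degree $m+1$ is $x\beta_m$. This is nonzero, since multiplication by $x$ is injective on the basis $\SB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The equality \eqref{eq:main} is Corollary~\ref{cr:PG} in case (a), Propositions~\ref{pr:GPK}, \ref{pr:Miura} and \ref{pr:roof} in cases (b), (c) and (d), and \cite[Theorem 1.1]{IMOU} in case (e).

In each case, a generic pair is known to consist of non-birational Calabi--Yau 3-folds of Picard number one. See \cite{Rod,BC} for (a), \cite{OR,BCP} for (b), \cite{Miu,GJ,KRS} for (c), \cite{KR,Ram} for (d), and \cite{IMOU} for (e). Birational 3-folds of this kind are isomorphic, so in (a), (c) and (e) the non-birationality also follows from the fact that the ratios of degrees $42/14$ and $33/21$ are not cubes of rational numbers. The statements proved over $\mathbb{C}$ carry over to $\bfk$, since the families are defined over $\mathbb{Q}$ and isomorphism of polarized varieties is a constructible condition.

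Proposition~\ref{pr:regular} now shows that $[X]-[Y]$ acts injectively on $\bZ[\SB]$. In particular, $[X]\ne[Y]$. If $([X]-[Y])\cdot\beta=0$, then the image of $\beta$ in $\bZ[\SB]$ is zero, and $\beta\in\langle\bL\rangle$ by \eqref{eq:LL}.
\end{proof}

\end{document}
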